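\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbf M}
\newcommand{\G}{\mathbf G}
\newcommand{\U}{\mathcal U}

\title{Functional invariants in families of vector fields\\ with three and four parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider generic families of vector fields on $S^2$ up to weak topological equivalence with tracking of separatrices. Goncharuk and Kudryashov found locally generic $5$-parameter families whose classification has functional invariants, and asked whether three or four parameters suffice.

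We construct an open set of smooth $4$-parameter families for which the whole transition map between two semi-stable cycles is an invariant. We also construct an open set of $3$-parameter families in which a generic analytic family has an analytic germ as an invariant, and this germ can be arbitrary. For $C^\infty$ families with three parameters we recover only the Taylor series of the germ.
\end{abstract}

\section{Introduction}

A typical vector field on the two-sphere keeps its phase portrait under small perturbations. Arnold~\cite{AAIS} expected the same of typical finite-parameter families, compared up to weak equivalence. Working with a somewhat finer equivalence, Ilyashenko, Kudryashov and Schurov~\cite{IKS} found a numerical invariant in locally generic $3$-parameter families, and functional invariants in $6$-parameter ones.

Goncharuk, Kudryashov and Solodovnikov~\cite{GKS} obtained a numerical invariant $\varphi$ from a simpler degeneracy, the separatrix graph ``glasses''. Goncharuk and Kudryashov~\cite[Theorem~8]{GK} used it to construct $5$-parameter families with functional invariants; they report that Dukov and Ilyashenko also reached five parameters. In \cite[Sec.~5.1]{GK} they asked for functional invariants with three or four parameters, and for a new mechanism that produces them. As far as we know, five has remained the smallest number. Later work gave functional invariants of semilocal bifurcations with nine parameters~\cite{Il}, and further numerical invariants with three~\cite{IMS1,IMS2}.

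We use the same equivalence as \cite{GK} and obtain the following.
\begin{description}
\item[Theorem~\ref{thm:four}:] An open set of smooth $4$-parameter families whose classification has a functional invariant. The invariant is a diffeomorphism of intervals that depends only on the unperturbed vector field.
\item[Theorem~\ref{thm:three}:] Generic analytic $3$-parameter families whose classification has a functional invariant. For generic $C^\infty$ families of the same class, its Taylor series is an invariant.
\item[Proposition~\ref{prop:glasses}:] For $3$-parameter unfoldings of ``glasses'' with an additional winding separatrix and irrational $\varphi<1$, both characteristic numbers are invariants. This is the main step towards Theorem~\ref{thm:three}.
\end{description}

The functional invariants of \cite{IKS,GK} come from several numerical invariants, which become functions of one another when a spare parameter is added. Our families have no spare parameter. In Theorem~\ref{thm:four}, ``glasses'' occur along a doubly indexed family of short arcs in the parameter space. The local extrema of the single invariant $\varphi$ on these arcs converge, after rescaling, to the Legendre transform of a transition map of the unperturbed field.

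In Theorem~\ref{thm:three}, ``glasses'' occur at a sequence of points. The values of $\varphi$ at these points were shown to be invariant in \cite[Theorem~5]{GK}. We find a second invariant at such points, and the pairs of values determine an analytic curve. We do not know whether a $C^\infty$ germ itself, rather than its Taylor series, can be an invariant of generic $3$-parameter families.

Several ideas are borrowed. Producing ``glasses'' from a vanishing semi-stable cycle is due to \cite{GK}. Counting turns of separatrices goes back to \cite{MP,IKS}, and comparing their phases to \cite{GKphase}. Legendre duality appears in the description of the ensemble ``lips'' by Kotova and Stanzo~\cite{KS}. If the conjugacies must depend continuously on the parameter, functional moduli are known with fewer parameters \cite{R,GI}; we assume no such continuity.

\section{Preliminaries}

\subsection{Families and equivalences}

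Vector fields and families are $C^\infty$; ``analytic'' means real analytic in the phase variable and the parameters together. Openness refers to the $C^r$ topology with a fixed large $r$. A \emph{local family} is a germ $V=\{v_\alpha\}$, $\alpha\in(\R^k,0)$. All hyperbolic saddles of $v_0$ that appear in our definitions are \emph{marked}, together with their local separatrices. Their continuations to $v_\alpha$ keep the same names.

\begin{definition}[{\cite[Sec.~2.2]{GK}}]
Local families $V$ and $\tilde V$ are \emph{equivalent} (weakly topologically equivalent with $Sep$-tracking) if there is a germ of a homeomorphism $h\colon(\R^k,0)\to(\R^k,0)$ with the following property. For each small $\alpha$, some orientation preserving homeomorphism of $S^2$ takes oriented trajectories of $v_\alpha$ to those of $\tilde v_{h(\alpha)}$, and marked saddles and separatrices to their namesakes.
\end{definition}

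We write $\{u=s\}$ for the set of parameter values at which marked separatrices $u$ and $s$ coalesce. The map $h$ preserves every such set. It also makes the germ of $V$ at any small $\alpha$ equivalent to the germ of $\tilde V$ at $h(\alpha)$. Objects related to $\tilde V$ carry a tilde.

For a submanifold $\M$ of vector fields, $\M^{\pitchfork,k}$ denotes the set of $k$-parameter local families that have $v_0\in\M$ and are transverse to $\M$. We often use the fact that a trajectory on the sphere crosses a closed transversal at most once.

\subsection{Ladders of separatrix connections}

\begin{definition}
Let $\alpha=(\sigma,\beta)$, $\sigma\in\R$, be local coordinates in the parameter space. A set $E$ is a \emph{ladder} if near the origin it is a union of graphs $E_n=\{\sigma=\sigma_n(\beta)\}$, $n\ge n_*$, where the $\sigma_n$ are continuous on a common ball, $\sigma_n>\sigma_{n+1}$, and $\sigma_n\to0$ uniformly. The open strip between $E_n$ and $E_{n-1}$ is denoted by $S_n$.
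\end{definition}

\begin{lemma}[cf.\ {\cite[Sec.~3.3]{GKS}}]\label{lem:ladder}
If a germ of a homeomorphism $h$ takes a ladder $E$ onto a ladder $\tilde E$, then there is $n_0\in\Z$ such that near the origin $h$ takes $E_n$ onto $\tilde E_{n+n_0}$ and $S_n$ onto $\tilde S_{n+n_0}$.
\end{lemma}

\begin{proof}
Shrink the ball and take $n$ large. The graph $E_n$ is connected, so $h(E_n)\subset\tilde E_{m(n)}$ for some $m(n)$, and $m(n)\to\infty$ by continuity at the origin. The same argument for $h^{-1}$ shows that $m(\cdot)$ is eventually injective. The connected set $h(S_n)$ avoids $\tilde E$, and its closure meets $\tilde E_{m(n)}$ and $\tilde E_{m(n-1)}$. So these two graphs are adjacent, and $h(S_n)$ lies between them. An injective sequence with steps $\pm1$ that tends to $+\infty$ has all steps $+1$. The reverse inclusions follow by symmetry.
\end{proof}

\subsection{Lenses}\label{sub:lenses}

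The \emph{characteristic number} $\nu$ of a hyperbolic saddle is the modulus of its negative eigenvalue divided by the positive one. Take cross-sections to the two separatrices that bound a hyperbolic sector. Choose charts on them that depend smoothly on $\alpha$, vanish on the separatrices and are positive in the sector. By \cite{MV}, the correspondence map has the form
\begin{equation}\label{eq:dulac}
\Delta(x,\alpha)=x^{\nu(\alpha)}\bigl(A(\alpha)+Q(x,\alpha)\bigr),\qquad
|Q|+|x\,\partial_xQ|+|\partial_\alpha Q|=O(x^\omega),
\end{equation}
uniformly in small $\alpha$, where $A>0$ is smooth and $\omega>0$. In particular, $\Delta\asymp x^{\nu(\alpha)}$, $\partial_x\Delta\asymp x^{\nu(\alpha)-1}$ and $\partial_\alpha\Delta=O(x^{\nu(\alpha)}\ln x)$.

A \emph{left lens} consists of a saddle $L$ with characteristic number $\lambda>1$, a loop formed by its separatrices $l^u$ and $l^s$, and a separatrix $\gamma$ of another saddle that winds onto this loop. The remaining unstable separatrix of $L$ is called $u$.

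A \emph{right lens} of $v$ is a left lens of $-v$. Its saddle is $R$, with characteristic number $\rho<1$. Its loop is formed by $r^s$ and $r^u$, its winding separatrix is $\delta$, and the remaining stable separatrix of $R$ is $s$. Put
\[
\mu=\frac1\rho,\qquad \varphi=\frac{\ln\lambda}{\ln\mu}.
\]
Written without an argument, $\lambda$, $\mu$ and $\varphi$ refer to the unperturbed field. Two lenses are \emph{aligned} if the sector between $l^s$ and $u$ lies on the same side of $u$ (left or right) as the sector between $s$ and $r^u$ lies of $s$.

Consider an unfolding of a left lens, and assume that $u$ crosses a closed transversal. On a cross-section to the loop choose a chart $x$ that vanishes on $l^s$ and is positive on the side of $\gamma$. Let $l^u$ arrive at $x=-\sigma_L$, and assume that $\sigma_L$ is one of the coordinates in the parameter space. For $x>0$ the return map is $x\mapsto\Delta(x,\alpha)-\sigma_L$, where $\Delta$ is as in \eqref{eq:dulac} with exponent $\lambda(\alpha)$. Points with $x<0$ leave along $u$ and never return.

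Fix an intersection point $x_0(\alpha)$ of $\gamma$ with the cross-section, close to the loop, and put
\[
d_j=\Delta(x_{j-1},\alpha),\qquad x_j=d_j-\sigma_L .
\]
If $\sigma_L\le0$, all $x_j$ are positive. If $\sigma_L>0$, the first $n=n(\alpha)$ with $x_n\le0$ is called the \emph{index} of $\gamma$. Then $\gamma=l^s$ exactly when $x_n=0$. Similarly, $\{l^u=l^s\}=\{\sigma_L=0\}$. The parameter $\sigma_R$ and the index of $\delta$ are defined by reversing time.

Estimates of the following kind appear in \cite{IKS,GKphase}.

\begin{lemma}\label{lem:loop}
\begin{enumerate}
\item The set $\{\gamma=l^s\}$ is a ladder, and $\gamma$ has index $n$ on $E_n\cup S_n$.
\item There is $B>0$ such that, as $\alpha\to0$ with $\sigma_L>0$ and $n=n(\alpha)$,
\begin{equation}\label{eq:index}
(B+o(1))\lambda(\alpha)^{n-1}\le-\ln\sigma_L\le(B+o(1))\lambda(\alpha)^{n}.
\end{equation}
If moreover $-\ln\sigma_L\ge(B+\eta)\lambda(\alpha)^{n-1}$ for a fixed $\eta>0$, then
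\begin{equation}\label{eq:dn}
-\ln d_n=(B+o(1))\lambda(\alpha)^n .
\end{equation}
\item For two different separatrices winding onto the loop, the ratio of the constants $B$ is not an integer power of $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_L$.

(1) Extend $\Delta$ by zero to $x\le0$. The extension is $C^1$, and we may assume that its first derivatives are at most $1/4$ in modulus. The recurrence
\[
\partial_\sigma x_j=-1+\partial_\sigma\Delta+\partial_x\Delta\cdot\partial_\sigma x_{j-1}
\]
gives $|\partial_\sigma x_j|\le2$, and then $\partial_\sigma x_j\le-1/4$, for all large $j$. At $\sigma=0$ the numbers $x_j$ are positive and tend to zero uniformly. So the equations $x_j=0$ define positive graphs that tend to zero uniformly. They decrease with $j$, because $x_{j+1}=-\sigma<0$ where $x_j=0$.

(2) Put $\xi_i=-\ln x_i$. For $\alpha=0$ we have $\xi_i=\lambda\xi_{i-1}+O(1)$. Hence $\xi_i=B\lambda^i+O(1)$ for some $B$, and $B>0$ since $\xi_i\to\infty$.

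Now let $\sigma>0$ and $x_{j-1}\ge\sigma$. The $x_i$ decrease, so $x_i\le d_i\le2x_i$ for $i<j$. Thus $\xi_i=\lambda(\alpha)\xi_{i-1}+O(1)$ for $i<j$, and $-\ln d_j=\lambda(\alpha)\xi_{j-1}+O(1)$. Summing the errors, we get
\[
-\lambda(\alpha)^{-j}\ln d_j=\lambda(\alpha)^{-i}\xi_i(\alpha)+O(\lambda(\alpha)^{-i})\qquad(i<j).
\]
Let $\alpha\to0$ and $j\to\infty$, and then let $i\to\infty$. This gives
\begin{equation}\label{eq:dj}
-\ln d_j=(B+o(1))\lambda(\alpha)^j\qquad\text{whenever }x_{j-1}\ge\sigma .
\end{equation}
By the definition of the index, $d_n\le\sigma<d_{n-1}$. The second inequality gives $x_{n-2}\ge\mathrm{const}\cdot\sigma^{1/\lambda(\alpha)}>\sigma$. So \eqref{eq:dj} applies to $j=n-1$ and yields the lower bound in \eqref{eq:index}. If $x_{n-1}\ge\sigma$, it also applies to $j=n$ and yields the upper bound and \eqref{eq:dn}. Otherwise $\sigma<d_{n-1}<2\sigma$, so $-\ln\sigma=(B+o(1))\lambda(\alpha)^{n-1}$. Then the upper bound holds, and the hypothesis of \eqref{eq:dn} fails.

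(3) In the chart $\xi$, the unperturbed return map has derivative $\lambda+O(e^{-\omega\xi})$. So the $j$-th iterates of two distinct points are at distance $\asymp\lambda^j$, and their constants $B$ differ. Replacing a point by its image multiplies $B$ by $\lambda$, and the claim follows.
\end{proof}

\subsection{Passing a vanished semi-stable cycle}\label{sub:cycle}

Let $v_0$ have a semi-stable cycle $c$; we always mean a cycle of multiplicity two. Choose closed transversals $C^-$ and $C^+$ near $c$, on its attracting and repelling sides respectively. After an affine change of chart depending smoothly on $\alpha$, the return map on a cross-section to $c$ is
\[
P_\alpha(x)=x+g(x,\alpha),\qquad g=\eps(\alpha)+x^2+a(\alpha)x^3+O(x^4).
\]
We assume that $\alpha=(\eps,\beta)$ are coordinates. For $\eps\le0$, a closed orbit separates $C^-$ from $C^+$. For $\eps>0$, every trajectory through $C^-$ reaches $C^+$.

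By Takens' theorem~\cite{T}, a $C^\infty$ germ $x+x^2+\dotsb$ is the time-one map of a $C^\infty$ vector field. The time functions $\tau^\pm$ of this field on $\pm x>0$ are smooth and increasing, and can be normalized so that
\[
\tau^\pm\circ P_0=\tau^\pm+1,\qquad \tau^\pm(x)=-\frac1x+(1-a(0))\ln|x|+o(1)\quad(x\to0).
\]
Transporting $\tau^\pm \bmod 1$ along trajectories of $v_0$, we get \emph{time coordinates} $C^\pm\to\R/\Z$. For another choice of cross-section or chart, the difference of the time functions is $P_0$-invariant and has a limit at $0$, so it is constant. Hence the time coordinates are determined by $v_0$ up to rotations.

The first formula below is the real form of Lavaurs' description of parabolic implosion; see also \cite{MP,GIS}.

\begin{lemma}\label{lem:cycle}
For $\eps>0$, the map $C^-\to C^+$ along $v_\alpha$, written in the time coordinates, has a smooth lift $\Pi(\theta,\alpha)$ such that, as $\alpha\to0$ and uniformly in $\theta$,
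\[
\Pi=\theta-\frac{\pi}{\sqrt\eps}+o(1),\qquad
\partial_\theta\Pi\asymp1,\qquad \partial_\eps\Pi\to+\infty,\qquad \partial_\beta\Pi=o(\partial_\eps\Pi).
\]
\end{lemma}

\begin{proof}
Fix a small $d>0$. Let $x_0<\dots<x_N$ be the intersections of a trajectory with the segment $[-d,d]$ of the cross-section. Locally $\Pi=\psi^+_\alpha\circ P_\alpha^N\circ\psi^-_\alpha$, where $\psi^\pm_\alpha$ are increasing correspondence maps along arcs of bounded length. Thus $\Pi-\theta=\tau^+(x_N)-\tau^-(x_0)+o(1)$ modulo $1$.

Since $\eps>0$, we have $(g')^2=O(g)$, where the prime is $\partial_x$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
\int_x^{P_\alpha(x)}\frac{dx}{g}=1-\frac{g'(x)}2+O(g(x)),\qquad
\ln\frac{g(P_\alpha(x))}{g(x)}=g'(x)+O(g(x)).
\end{equation}
We sum these along the orbit and use $\sum_{j<N} g(x_j)=x_N-x_0$:
\[
N=\int_{x_0}^{x_N}\frac{dx}{g}+\frac12\ln\frac{g(x_N)}{g(x_0)}+O(d).
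\]
Next, $1/g=(\eps+x^2)^{-1}-ax^3(\eps+x^2)^{-2}+O(1)$. Integration gives
\[
N=\frac\pi{\sqrt\eps}+\Bigl[-\frac1x+(1-a(0))\ln|x|\Bigr]_{x_0}^{x_N}+O(d)+o(1)\qquad(\alpha\to0).
\]
As $d$ is arbitrarily small, the first formula holds modulo $1$. By connectedness it holds for a suitable lift.

By \eqref{eq:taylor}, $\ln P_\alpha'=\ln(g\circ P_\alpha/g)+O(g)$. Therefore
\[
W_j:=(P_\alpha^{N-j})'(x_j)\asymp g(x_N)/g(x_j).
\]
For fixed $d$, this gives $W_0\asymp1$ and $W_j\ge\mathrm{const}>0$. We have
\[
\partial_\alpha P_\alpha^N(x_0)=\sum_{j<N}W_{j+1}\,\partial_\alpha g(x_j),\qquad
\partial_\eps g=1+O(x^3),\qquad\partial_\beta g=O(x^3).
\]
Here $N\to\infty$, while the terms with $x_j$ outside any fixed neighbourhood of $0$ are bounded in number and in size. So $\partial_\eps P^N_\alpha\sim\sum W_j\to+\infty$ and $\partial_\beta P_\alpha^N=o(\sum W_j)$. The maps $\psi^\pm_\alpha$ add only bounded terms and positive factors $\asymp1$.
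\end{proof}

Suppose that a marked unstable separatrix crosses $C^-$ at $\theta^-(\alpha)$, and a marked stable one crosses $C^+$ at $\theta^+(\alpha)$. They coalesce exactly when $\eps>0$ and $\Pi(\theta^-(\alpha),\alpha)-\theta^+(\alpha)\in\Z$. By Lemma~\ref{lem:cycle}, this set is a ladder, and the splitting of the connection has nonzero derivative in $\eps$.

\section{Invariants of ``glasses''}

Let $\G$ be the class of vector fields with aligned left and right lenses such that $u=s$, and this connection, the \emph{bridge}, crosses a closed transversal $C$. In the terminology of \cite{GKS} these are ``glasses'', as opposed to ``ears''. The class has codimension three. It is locally given by $\sigma_L=\sigma_R=\sigma_b=0$, where $\sigma_b$ is the splitting of the bridge on $C$.

\begin{proposition}\label{prop:glasses}
Let $V,\tilde V\in\G^{\pitchfork,k}$ be equivalent.
\begin{enumerate}
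\item[(a)] Then $\varphi=\tilde\varphi$.
\item[(b)] Suppose in addition that $k=3$, that two marked separatrices $\gamma_1,\gamma_2$ wind onto the left loop, and that $\varphi$ is irrational and less than $1$. Then $\lambda=\tilde\lambda$ and $\rho=\tilde\rho$.
\end{enumerate}
\end{proposition}

Part (a) is due to \cite{GKS}; we include its proof because (b) continues it. For the polycycle ``tears of the heart'', the characteristic numbers are known to be invariants under a Liouville-type condition \cite{IMS1,IMS2}. Part (b) needs only irrationality.

\subsection{The synchronizing subfamily and the proof of (a)}

Put $\mathcal S=\{u=s\}\cap\{l^u=r^s\}$, so that $h(\mathcal S)=\tilde{\mathcal S}$. Each trajectory crosses $C$ at most once, hence $\{u=s\}=\{\sigma_b=0\}$. On this hypersurface take a chart $z$ on $C$ that vanishes on the bridge and is positive on the side of the two sectors from the definition of alignment.

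A trajectory through a point $x<0$ of the left cross-section meets $C$ at $z=D_L(-x,\alpha)$. The right lens gives a similar map $D_R$ in reverse time. These maps have the form \eqref{eq:dulac}, with exponents $\lambda(\alpha)$ and $\mu(\alpha)$. Thus $\mathcal S$ is given by
\[
\sigma_b=0,\qquad \sigma_L,\sigma_R>0,\qquad D_L(\sigma_L,\alpha)=D_R(\sigma_R,\alpha)=:w .
\]
Rewrite this as $\sigma_L=D_L^{-1}(w,\alpha)$, $\sigma_R=D_R^{-1}(w,\alpha)$. By \eqref{eq:dulac}, the right-hand sides and their derivatives in $\alpha$ tend to zero with $w$. So for each small $w>0$ and fixed values of the other $k-3$ parameters there is a unique small solution, continuous in $w$. In particular, $\mathcal S$ accumulates at the origin.

Put $t=\ln(-\ln w)$. As $\alpha\to0$ in $\mathcal S$,
\begin{equation}\label{eq:sync}
e^t=-(\lambda+o(1))\ln\sigma_L=-(\mu+o(1))\ln\sigma_R .
\end{equation}
Let $n$ and $m$ be the indices of $\gamma$ and $\delta$. By \eqref{eq:index} and \eqref{eq:sync},
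\[
t=n\ln\lambda(\alpha)+O(1)=m\ln\mu(\alpha)+O(1),
\]
so $m/n\to\varphi$. By Lemmas~\ref{lem:ladder} and~\ref{lem:loop}, $h$ preserves each index up to an additive constant. This proves (a).

\subsection{Proof of (b)}

\emph{Step 1: positions of the winding separatrices.}
For $k=3$, the set $\mathcal S$ is an arc parametrized by $t$. On this arc $|\alpha|$ is bounded by a positive power of $w$, and $n=O(t)$. Hence $\lambda(\alpha)^n=(1+o(1))\lambda^n$. Put $t_n=\ln(B\lambda^{n+1})$. By \eqref{eq:index} and \eqref{eq:sync},
\begin{equation}\label{eq:range}
\text{if $\gamma$ has index $n$, then}\quad t_{n-1}-o(1)\le t\le t_n+o(1).
\end{equation}
The separatrix $\gamma$ meets $C$ at $z=D_L(\sigma_L-d_n,\alpha)\in[0,w)$, where $z=0$ stands for the connection $\gamma=l^s$. By \eqref{eq:dulac}, $w-z\asymp w\,d_n/\sigma_L$. If $t\ge t_{n-1}+\eta$ for a fixed $\eta>0$, then \eqref{eq:dn} and \eqref{eq:sync} give
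\begin{equation}\label{eq:position}
e^{-t}\ln\frac{w}{w-z}=\frac{e^{t_n-t}-1}{\lambda}+o(1).
\end{equation}
The same statements hold for $\delta$, with $\mu$ in place of $\lambda$. Alignment is essential here: it makes $\gamma$ and $\delta$ pass near the same end of the segment $[0,w]$.

\emph{Step 2: the phases agree.}
Denote the progressions $t_n$ of $\gamma_1$, $\gamma_2$ and $\delta$ by $t^1_n$, $t^2_n$ and $t^0_m$. Renumber those of $\tilde V$ so that $h$ preserves all three indices. Define $b_1,b_2$ by
\[
\frac{t^i_n-t^0_m}{\ln\mu}=b_i+n\varphi-m .
\]
We claim that $b_i=\tilde b_i$; compare \cite{GKphase}. Suppose, say, that $b_i>\tilde b_i$, and fix $0<\eta<\min(\varphi,b_i-\tilde b_i)$. Since $\varphi$ is irrational, we can let $n,m\to\infty$ so that $b_i+n\varphi-(m-1)\to\eta$. The segments $[t^i_{n-1},t^i_n]$ and $[t^0_{m-1},t^0_m]$ then overlap in a length tending to $\eta\ln\mu$. By \eqref{eq:range}, $\gamma_i$ and $\delta$ have indices $n$ and $m$ at the middle of the overlap. For $\tilde V$, the distance between the corresponding segments has a positive limit, so this pair of indices does not occur on $\tilde{\mathcal S}$. This contradiction proves the claim.

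By Lemma~\ref{lem:loop}(3), $b_1-b_2\notin\varphi\Z$. Shift the index of $\gamma_2$ in both families so that $b_1-b_2=p\varphi$ with $0<p<1$. Then $t_n^1=t_n^2+p\ln\lambda$, and the same holds for $\tilde V$ with the same $p$.

\emph{Step 3: connections between the winding separatrices.}
Fix $q\in(p\varphi,1)$, and let $n,m\to\infty$ so that $m-b_2-n\varphi\to q$. Then $t^0_m=t^2_n+q\ln\mu+o(1)$. Let $K\subset\mathcal S$ be the set where $\gamma_1,\gamma_2,\delta$ have indices $n,n+1,m$. We have $h(K)=\tilde K$. By \eqref{eq:range}, $K$ coincides with the segment $[t_n^2,t_n^1]$ up to $o(1)$ at the ends.

On $K$, formula \eqref{eq:position} applies to both $\gamma_1$ and $\delta$. The difference of its left-hand sides for these separatrices equals $\Psi(t-t^2_n)+o(1)$, where
\[
\Psi(\xi)=\frac{\lambda^pe^{-\xi}-1}{\lambda}-\frac{\mu^qe^{-\xi}-1}{\mu},\qquad 0\le\xi\le p\ln\lambda .
\]
The function $\Psi$ is affine in $e^{-\xi}$, and $\Psi(p\ln\lambda)<0$ because $\mu^q>\lambda^p$. The sign of $\Psi(0)$ is that of $q_*-q$, where
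\begin{equation}\label{eq:qstar}
\mu^{q_*}=1+\frac\mu\lambda(\lambda^p-1).
\end{equation}
Since $\mu>\lambda$, we have $\lambda^p<\mu^{q_*}<\mu$, that is, $q_*\in(p\varphi,1)$.

If $q<q_*$, then for large $n$ the intermediate value theorem gives a point of $K$ with $\gamma_1=\delta$. If $q>q_*$, then $\Psi<0$ on the whole segment, and there is no such point. The map $h$ preserves $\{\gamma_1=\delta\}$, hence $q_*=\tilde q_*$.

\emph{Step 4: solving for $\mu$.}
By \eqref{eq:qstar}, both $\ln\mu$ and $\ln\tilde\mu$ are positive zeros of
\[
1-e^{(1-\varphi)\xi}-e^{q_*\xi}+e^{(1-\varphi+p\varphi)\xi}.
\]
The exponents $1-\varphi$ and $q_*$ lie strictly between $0$ and $1-\varphi+p\varphi$. For $q_*$ this follows from \eqref{eq:qstar} and $\mu>\lambda$. The coefficients therefore change sign twice. By Descartes' rule for exponential sums, there are at most two real zeros, and one of them is $\xi=0$. So $\mu=\tilde\mu$, and $\lambda=\mu^\varphi=\tilde\lambda$. \qed

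\section{Two semi-stable cycles: four parameters}

\subsection{The class $\M_4$ and its functional invariant}

\begin{definition}
A vector field $v$ belongs to $\M_4$ if the following hold.
\begin{itemize}
\item It has two semi-stable cycles $c_1,c_2$ that bound an annulus and run around it in the same direction. On the side of the annulus, $c_1$ repels and $c_2$ attracts.
\item It has aligned left and right lenses such that $u$ winds onto $c_1$, and $s$ winds onto $c_2$ in reverse time.
\item The open annulus contains no closed orbits and exactly two singular points, a hyperbolic saddle $Z$ and a hyperbolic source (a Cherry cell). One stable separatrix $\zeta$ of $Z$ comes from $c_1$, and the other one comes from the source. Both unstable separatrices of $Z$, and all trajectories coming from $c_1$ except $\zeta$, wind onto $c_2$.
\end{itemize}
\end{definition}

Such fields are obtained by gluing along closed transversals a disc with a left lens, an annulus with $c_1$, an annulus with a Cherry cell, an annulus with $c_2$, and a disc with a right lens. For the first disc, put a saddle and two sources inside the loop, and one source outside it. Both unstable separatrices of the inner saddle then wind onto the loop. The last disc is of the same type with time reversed, and is reflected if necessary to align the lenses.

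The class has codimension four. It is locally given by $\sigma_L=\sigma_R=\eps_1=\eps_2=0$, where $\eps_i$ is the parameter of $c_i$ from Section~\ref{sub:cycle}; the remaining conditions are open.

Let $C_i^\pm$ be the closed transversals near $c_i$. The flow takes $C_1^+\setminus\zeta$ onto an open arc of $C_2^-$ bounded by the unstable separatrices of $Z$. It preserves the orientations given by the time coordinates, since the cycles run in the same direction. Let $\zeta'$ be the separatrix at the beginning of this arc. Place the origins of the time coordinates at $\zeta$ and $\zeta'$. The transition map becomes an increasing diffeomorphism
\[
F_v\colon(0,1)\to(0,\ell),\qquad \ell<1,
\]
which is determined by $v$ without any ambiguity.

For $V\in\M_4^{\pitchfork,4}$, use $(\sigma_L,\sigma_R,\eps_1,\eps_2)$ as parameters and put
\[
\kappa_i=\pi^2\,\frac{\partial\varphi}{\partial\eps_i}(0),\qquad
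\U_4=\{V\in\M_4^{\pitchfork,4}:\kappa_1\kappa_2>0\}.
\]
The set $\U_4$ is open. Every field of $\M_4$ has unfoldings in $\U_4$, because $\varphi$ can be varied independently of the four defining functions.

\begin{theorem}\label{thm:four}
If $V\in\U_4$ is equivalent to $\tilde V\in\M_4^{\pitchfork,4}$, then $\tilde V\in\U_4$ and
\[
F_{v_0}=F_{\tilde v_0}.
\]
Every increasing diffeomorphism $(0,1)\to(0,\ell)$ that coincides with $F_{v_0}$ near the endpoints is the invariant of some family in $\U_4$.
\end{theorem}

The following corollary has the form of the case $d=1$ of \cite[Theorem~8]{GK}, with four parameters instead of five.

\begin{corollary}
For every $D\ge1$, the classification of the families from $\U_4$ has an invariant germ $f_V\colon(\R,0)\to\R^D$, and every smooth germ occurs as $f_V$.
\end{corollary}

\begin{proof}
Take $\ln F_{v_0}'\bigl(\frac j{D+1}+x\bigr)$, $j=1,\dots,D$, as the components of $f_V(x)$.
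\end{proof}

\subsection{Arcs of ``glasses''}

Fix $V\in\M_4^{\pitchfork,4}$ and write $F=F_{v_0}$. We work in the plane $\Sigma=\{\sigma_L=\sigma_R=0\}$, where both loops survive. For $\eps_1>0$, let $X(\alpha)$ be the lifted time coordinate of $u\cap C_1^+$, measured from $\zeta$. For $\eps_2>0$, let $Y(\alpha)$ be the lifted time coordinate of $s\cap C_2^-$, measured from $\zeta'$. Write $\partial_i=\partial/\partial\eps_i$. By Lemma~\ref{lem:cycle}, there are constants $a_1,a_2$ such that, as $\alpha\to0$,
\begin{equation}\label{eq:XY}
\begin{aligned}
X&=-\pi/\sqrt{\eps_1}+a_1+o(1),&\quad \partial_1X&\to+\infty,&\quad \partial_2X&=o(\partial_1X),\\
Y&=\pi/\sqrt{\eps_2}+a_2+o(1),& \partial_2Y&\to-\infty,& \partial_1Y&=o(\partial_2Y).
\end{aligned}
\end{equation}
The sets $\{u=\zeta\}=\{X\in\Z\}$ and $\{s=\zeta'\}=\{Y\in\Z\}$ are ladders in $\Sigma$.

Let $F_\alpha$ be the transition map $C_1^+\to C_2^-$ along $v_\alpha$, again with origins at $\zeta$ and $\zeta'$. By \eqref{eq:dulac} for the saddle $Z$, the function $F_\alpha(x)$ extends continuously to $x\in[0,1]$, with bounded derivative in $\alpha$. In the cell $\{-n<X<-n+1,\ m<Y<m+1\}$, we have $u=s$ exactly when
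\begin{equation}\label{eq:arc}
X(\alpha)=-n+x,\qquad Y(\alpha)=m+F_\alpha(x)
\end{equation}
for some $x\in(0,1)$.

\begin{lemma}\label{lem:arcs}
For large $n,m$ and each $x\in[0,1]$, the system \eqref{eq:arc} has a unique small solution $\alpha_{n,m}(x)\in\Sigma$. It is continuous and injective in $x$. For $0<x<1$, the family $V$ meets $\G$ transversally at $\alpha_{n,m}(x)$. If $n,m\to\infty$ and $m/n$ has a finite positive limit, then
\begin{align}
\varphi(\alpha_{n,m}(0))-\varphi(0)&=\frac{\kappa_1}{n^2}+\frac{\kappa_2}{m^2}+o(n^{-2}),\label{eq:first}\\
\varphi(\alpha_{n,m}(x))-\varphi(\alpha_{n,m}(0))&=\frac{2\kappa_1}{n^3}\,x-\frac{2\kappa_2}{m^3}\,F(x)+o(n^{-3}),\label{eq:second}
\end{align}
uniformly in $x$.
\end{lemma}

\begin{proof}
Work in a small fixed square $0<\eps_1,\eps_2\le a_*$. By \eqref{eq:XY}, for large $n$ the first equation of \eqref{eq:arc} defines $\eps_1$ as a function of $\eps_2\in(0,a_*]$, with slope at most $1$ in modulus. Along this graph, $Y-F_\alpha(x)$ has a negative derivative in $\eps_2$. It tends to $+\infty$ as $\eps_2\to0$, and it is bounded at $\eps_2=a_*$, uniformly in $n$ and $x$. This gives existence, uniqueness and continuity. The value of $X$ determines $x$, which gives injectivity.

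The splitting of the bridge on $C_2^-$ is $Y-m-F_\alpha(X+n)$. We have just seen that its differential on $\Sigma$ is nonzero, which proves transversality.

By \eqref{eq:XY} and \eqref{eq:arc}, at $\alpha_{n,m}(x)$ we have
\[
\frac{\eps_1}{\pi^2}=\bigl(n-x+a_1+o(1)\bigr)^{-2},\qquad
\frac{\eps_2}{\pi^2}=\bigl(m+F(x)-a_2+o(1)\bigr)^{-2}.
\]
So, as the argument changes from $0$ to $x$, these two quantities change by $2(x+o(1))/n^3$ and $-2(F(x)+o(1))/m^3$. Both formulas follow, since $\varphi$ is $C^1$.
\end{proof}

\subsection{Recovering a function from its extrema}

An equivalence may reparametrize each arc in its own way. The next lemma shows that this loses no information.

\begin{lemma}\label{lem:legendre}
Let $F,\tilde F$ be continuous on $[0,1]$ and smooth on $(0,1)$, with positive derivatives and $F(0)=\tilde F(0)=0$. Put $f_y(x)=yx-F(x)$ and $\tilde f_y(x)=yx-\tilde F(x)$. Suppose that for each $y>0$ there are increasing homeomorphisms $\chi_j$ of $[0,1]$ such that $\tilde f_y\circ\chi_j\to f_y$ uniformly. Then $F=\tilde F$.
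\end{lemma}

\begin{proof}
Taking $x=1$, we get $F(1)=\tilde F(1)$.

Let $J$ be an open interval on which $F''\ne0$. For $y\in F'(J)$, the function $f_y$ has a unique critical point $x(y)$ in $J$, and it is a strict extremum. Its critical value $M(y)$ satisfies $M'(y)=x(y)$. Suppose that the extremum is a maximum; the other case is symmetric. Choose $x^-<x(y)<x^+$ in $J$, and pass to a subsequence so that $\chi_j(x^\pm)\to\tilde x^\pm$. The maximum of $\tilde f_y$ on $[\tilde x^-,\tilde x^+]$ equals $M(y)$, and the values at the ends are smaller. Hence $M(y)$ is a critical value of $\tilde f_y$ on $(0,1)$.

On each of the countably many components of $\{\tilde F''\ne0\}$, define $\tilde x_i(y)$ and $\tilde M_i(y)$ in the same way. By Sard's theorem for $\tilde F'$, for almost every $y\in F'(J)$ we have $M(y)=\tilde M_i(y)$ with some $i$. So for some $i$ this equality holds on an uncountable set. At a non-isolated point $y$ of this set the derivatives also agree, that is, $x(y)=\tilde x_i(y)$. Together with $M(y)=\tilde M_i(y)$, this gives $F(x(y))=\tilde F(x(y))$.

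The interval $J$ can be arbitrarily small, so $F=\tilde F$ wherever $F''\neq0$. By symmetry, the same holds wherever $\tilde F''\ne0$. On a component of $\{F\ne\tilde F\}$, the difference $F-\tilde F$ would therefore be affine and vanish at both ends. So this set is empty.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:four}}

The map $h$ takes $\Sigma$ onto $\tilde\Sigma$, and it preserves the sets $\{u=\zeta\}$, $\{s=\zeta'\}$ and $\{u=s\}$. Apply Lemma~\ref{lem:ladder} to the first two sets. After adding integers to the lifts $\tilde X$ and $\tilde Y$, the map $h$ takes the cell $(n,m)$ onto the cell $(n,m)$ for all large $n,m$. It therefore takes the arc $\alpha_{n,m}$ onto the arc $\tilde\alpha_{n,m}$. It also takes the end on $\{X=-n\}$ to the end on $\{\tilde X=-n\}$. Thus
\[
h\circ\alpha_{n,m}=\tilde\alpha_{n,m}\circ\chi_{n,m}
\]
for an increasing homeomorphism $\chi_{n,m}$ of $[0,1]$.

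Apply Proposition~\ref{prop:glasses}(a) at the interior points of the arcs. By continuity,
\begin{equation}\label{eq:labels}
\varphi(\alpha_{n,m}(x))=\tilde\varphi\bigl(\tilde\alpha_{n,m}(\chi_{n,m}(x))\bigr)\qquad\text{for all }x\in[0,1].
\end{equation}
Letting $n,m\to\infty$, we get $\varphi(0)=\tilde\varphi(0)$. Formula \eqref{eq:first}, used with two different limits of $m/n$, then gives $\kappa_i=\tilde\kappa_i$. In particular, $\tilde V\in\U_4$.

Fix $y>0$. Since $\kappa_1\kappa_2>0$, we can let $n,m\to\infty$ so that $\kappa_1m^3/(\kappa_2n^3)\to y$. By \eqref{eq:second},
\[
\frac{m^3}{2\kappa_2}\Bigl(\varphi(\alpha_{n,m}(x))-\varphi(\alpha_{n,m}(0))\Bigr)\longrightarrow yx-F(x)
\]
uniformly in $x$, and similarly for $\tilde V$. Together with \eqref{eq:labels}, this is the hypothesis of Lemma~\ref{lem:legendre}. Hence $F=\tilde F$.

Finally, let $F_1$ be an increasing diffeomorphism that coincides with $F$ near the endpoints. Then $F^{-1}\circ F_1$ is isotopic to the identity through diffeomorphisms with a common compact support. Suspend this isotopy in a flow box between $C_1^+$ and $C_2^-$. This gives a perturbation of $v_0$ that replaces $F$ by $F_1$. Add the same perturbation to all $v_\alpha$. The functions $\sigma_L,\sigma_R,\eps_1,\eps_2,\varphi$ do not change, so the new family belongs to $\U_4$. \qed

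\section{One semi-stable cycle: three parameters}

\subsection{The class $\M_3$ and its functional invariant}

\begin{definition}
A vector field belongs to $\M_3$ if it has a semi-stable cycle $c$ and aligned left and right lenses such that
\begin{itemize}
\item $u$ winds onto $c$, and $s$ winds onto $c$ in reverse time;
\item two marked separatrices $\gamma_1,\gamma_2$ wind onto the left loop;
\item $\varphi<1$.
\end{itemize}
\end{definition}

This is a variant of the class $\mathbf{WG}_{1,1}$ of \cite[Sec.~3]{GK}. It has codimension three. Examples with any $\lambda>1$ and $\varphi\in(0,1)$ are obtained by gluing the two discs described above to an annulus with a semi-stable cycle.

For $V\in\M_3^{\pitchfork,3}$, use $(\sigma_L,\sigma_R,\eps)$ as parameters. Let $\mathcal E=\{\sigma_L=\sigma_R=0\}$ be the curve on which both loops survive. The families with $d(\varphi|_{\mathcal E})(0)\ne0$ form an open dense subset $\U_3\subset\M_3^{\pitchfork,3}$. For $V\in\U_3$, the function $\varphi$ is a coordinate on $\mathcal E$, and we define a germ $f_V\colon(\R,\varphi(0))\to(\R,\lambda(0))$ by
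\[
\lambda(\alpha)=f_V(\varphi(\alpha)),\qquad\alpha\in\mathcal E .
\]
If $V$ is analytic, then its eigenvalues and local separatrices depend analytically on $\alpha$. In that case $\mathcal E$ and $f_V$ are analytic.

By Section~\ref{sub:cycle}, the set $\mathcal E\cap\{u=s\}$ is a sequence $\alpha_n\to0$, and $V$ meets $\G$ transversally at each $\alpha_n$. We call $V$ \emph{exceptional} if $\varphi(\alpha_n)$ is rational for all large $n$. Part (2) below shows that this is rare.

\begin{theorem}\label{thm:three}
\begin{enumerate}
\item Let $V,\tilde V\in\U_3$ be equivalent, and let $V$ be non-exceptional. Then $f_V$ and $f_{\tilde V}$ have the same base point and the same Taylor series. If both families are analytic, then $f_V=f_{\tilde V}$.
\item Every $V\in\U_3$ has a deformation $V^b\in\U_3$, where $b$ is close to $1$ and $V^1=V$, such that $f_{V^b}=f_V$ and at most countably many $V^b$ are exceptional. If $V$ is analytic, so is the deformation.
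\item Let $0<\varphi_0<1<\lambda_0$. Every smooth (respectively, analytic) germ $f\colon(\R,\varphi_0)\to(\R,\lambda_0)$ equals $f_V$ for some non-exceptional smooth (respectively, analytic) family $V\in\U_3$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:three}}

(1) The map $h$ takes $\mathcal E$ onto $\tilde{\mathcal E}$, and takes each $\alpha_n$ with large $n$ to a point where $\tilde V$ meets $\G$ transversally. By Proposition~\ref{prop:glasses}(a), $\varphi(\alpha_n)=\tilde\varphi(h(\alpha_n))$. In the limit, the base points of the two germs coincide.

For infinitely many $n$ this common value is irrational. For these $n$, Proposition~\ref{prop:glasses}(b) gives $\lambda(\alpha_n)=\tilde\lambda(h(\alpha_n))$. So $f_V-f_{\tilde V}$ vanishes at infinitely many distinct points that converge to the base point. By Rolle's theorem, all its derivatives vanish there. If it is analytic, it is zero.

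(2) The five functions $\sigma_L,\sigma_R,\eps,\varphi,\lambda$ have independent differentials on the space of vector fields. Indeed, perturbations near a regular point of either loop or of the cycle change the first three functions one at a time and fix the last two. Perturbations near $L$ and $R$ change the last two independently.

So we can add two parameters to $V$ in such a way that these five functions become coordinates. The two added directions can be taken to be polynomial vector fields, since independence is an open condition. If $V$ is analytic, then the extended family and the coordinates are analytic, provided that we use analytic cross-sections and charts.

In these coordinates, $V$ is a graph $(\varphi,\lambda)=G(\sigma_L,\sigma_R,\eps)$. Let $V^b$ be the graph of $G(\sigma_L,\sigma_R,b\eps)$. Then $V^b\in\U_3$ and $f_{V^b}=f_V$.

On the subspace $\sigma_L=\sigma_R=0$ of the extended family, $\{u=s\}$ is a ladder of graphs $\eps=\eps_n(\varphi,\lambda)>0$. Consider the point where $V^b$ meets the $n$-th graph. The value of $\varphi$ at this point determines $\lambda=f_V(\varphi)$, and hence $\eps=\eps_n(\varphi,\lambda)$. It also determines $b\eps$, because $V\in\U_3$. So it determines $b$. For each $n$, therefore, only countably many $b$ give a rational value of $\varphi$, and the claim follows.

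(3) Take a smooth field in $\M_3$ with $(\varphi,\lambda)=(\varphi_0,\lambda_0)$, and a $5$-parameter unfolding of it in which the five functions are coordinates. In the analytic case, replace this unfolding by a $C^r$-close polynomial one. The five functions change little in $C^1$. So they remain coordinates, now analytic, and their range still contains $(0,0,0,\varphi_0,\lambda_0)$. The field at that point belongs to $\M_3$, since the other conditions in the definition are open. The subfamily $\varphi=\varphi_0+\eps$, $\lambda=f(\varphi_0+\eps)$ belongs to $\U_3$ and has $f_V=f$. By (2), it can be made non-exceptional. \qed

\begin{remark}
Both classes can be recognized among nearby fields from the marked phase portrait. The loops are connections between marked separatrices. Further, near $\M_4$ we have $\eps_1=0$ exactly when there is a unique closed orbit that separates $L$ from $Z$. Indeed, such an orbit cannot meet $u\cup C_1^-$ or $\zeta\cup C_1^+$, so it corresponds to a fixed point of the return map near $c_1$. The same argument applies to $c_2$, and to $c$ for $\M_3$. As in \cite[Sec.~2.3]{GK}, our invariants therefore pass to families that are non-local in the parameter, stay close to the class, and meet it at a single point.
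\end{remark}

\section{Open questions}

\subsection{Smooth families with three parameters}

The proof of Theorem~\ref{thm:three} reads $f_V$ only at the points $\varphi(\alpha_n)$, so it cannot detect changes between them. The proof of Theorem~\ref{thm:four} sees a whole interval of trajectories, but it spends two parameters on the loops and two on the cycles.
\begin{itemize}
\item Can a $C^\infty$ germ, or a function on an interval, be an invariant of locally generic smooth $3$-parameter families?
\end{itemize}

Generic $2$-parameter families are expected to be structurally stable \cite[Sec.~5.1]{GK}; see \cite{Do} for a recent case. If they are, then three is the smallest number of parameters for functional invariants in the analytic category. We do not prove this lower bound.

\subsection{Adding parameters}

The invariants of \cite[Theorem~7]{GK} survive when parameters are added, and this yields invariant functions of $d$ variables in $(d+4)$-parameter families. We make no such claim for $F_v$. With a fifth parameter, $\varphi$ generically has no critical points on the strata of ``glasses'' near the origin, so our argument does not apply.
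\begin{itemize}
\item For $d\ge2$, do functional invariants of $d$ variables occur with fewer than $d+4$ parameters?
\end{itemize}

\end{document}
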